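\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ruling decompositions and cluster variables via cycle deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the whole ruling decomposition of the augmentation variety of a Legendrian rainbow closure is generated from one embedded Lagrangian filling by repeatedly deleting \textsf I-cycles. For an arbitrary positive braid, we prove that each mutable Lusztig cycle of the inductive seed is a tree in a suitable inductive weave, and that deleting it gives exactly the locus where its cluster variable, and no other, vanishes. These trees cannot always be realized in one inductive weave. As a result there is a braid on five strands that is not cycle decomposable, although all braids on three strands are. This answers the questions on cycle deletion posed by Asplund, Capovilla-Searle, Hughes, Leverson, Li and Wu.
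\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $\beta$ be a positive braid word on $n$ strands whose Demazure product $\delta(\beta)$ is the longest permutation $w_0$, and let $\Delta$ be the half twist. The augmentation variety of the Legendrian $(-1)$-closure $\La(\beta\Delta)$ is the braid variety $X(\beta)$. It can be cut into pieces $(\C^\ast)^t\times\C^c$ using normal rulings \cite{HR}, distinguished subwords \cite{Deodhar}, sheaves, or weaves \cite{CGGS}. Asplund--Capovilla-Searle--Hughes--Leverson--Li--Wu \cite{ACHLLW} showed that all four constructions lead to one decomposition. Its open piece is the cluster torus of a right inductive weave, which describes an embedded exact Lagrangian filling \cite{CZ,CGGLSS}. The other pieces come from weaves with cups, which describe immersed fillings. See \cite{Casals} for a recent survey.

One would like to recover all of the pieces from the embedded filling. The natural operation is \emph{cycle deletion}, a surgery along a Lagrangian compressing disk that is performed by erasing a tree from the weave. Casals--Weng \cite[Section 4.9]{CW} used it to describe the zero loci of the initial cluster variables for a class of links that contains the rainbow closures, that is, the case $\beta=\Delta\eta$.

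A braid is called \emph{cycle decomposable} when repeated deletions from a right inductive weave give a decomposition of $X(\beta)$. This was proved for two strands in \cite[Proposition 5.10]{ACHLLW}. It was left open for rainbow closures \cite[Question 5.13 and Remark 5.14]{ACHLLW}, where deletions were shown to produce pieces that come from no ruling \cite[Example 5.15]{ACHLLW}. For general $\beta$ it was not known whether the cycles to be deleted are trees \cite[Question 5.11]{ACHLLW}, and deletion was not expected to recover the cluster variables \cite[Remark 1.14]{ACHLLW}.

\subsection{Main results}
All braid words under study have Demazure product $w_0$. Each trivalent vertex $v$ of a weave emits a Lusztig cycle $\gamma_v$. By a \emph{tree} we mean a Lusztig cycle that is an \textsf I-cycle or a \textsf Y-tree, where branches on disjoint pairs of sheets are allowed to cross in the diagram; see Definition~\ref{dfn:tree}. We write $\X(\w)\subset X(\beta)$ for the piece defined by a weave $\w$.

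Our main result is that, for rainbow closures, deletion produces exactly the ruling decomposition when it is carried out from the bottom of the weave to the top.

\begin{theorem}\label{thm:main}
Let $\beta=\Delta\eta$ for a positive braid word $\eta$, and let $\w$ be any right inductive weave for $\beta$. Starting from $\w$, iterate the following operation in all possible ways: choose a trivalent vertex $v$ above every cup such that $\gamma_v$ is a tree, and delete $\gamma_v$. Then:
\begin{enumerate}
\item every deleted cycle is an \textsf I-cycle, and every resulting weave is right simplifying;
\item every normal ruling of $\La(\beta\Delta)$ arises from exactly one sequence of deletions.
\end{enumerate}
In particular $\beta$ is cycle decomposable, and the resulting decomposition of $X(\beta)$ is the ruling decomposition, equivalently the Deodhar or the sheaf decomposition.
\end{theorem}

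Our second result extends the Casals--Weng description of the zero loci to every positive braid. Let $A_v$ be the cluster variables of the right inductive seed.

\begin{theorem}\label{thm:variables}
Let $\beta$ be any positive braid word with $\delta(\beta)=w_0$, and let $A_v$ be mutable.
\begin{enumerate}
\item There is a right inductive weave $\w$ for $\beta$ in which $\gamma_v$ is a tree.
\item For every such $\w$,
\[
\X(\w\setminus\gamma_v)=\{x\in X(\beta)\mid A_v(x)=0\text{ and }A_u(x)\neq0\text{ for all }u\neq v\}.
\]
\end{enumerate}
\end{theorem}

Thus the two codimension one pieces that disagree in \cite[Example 5.16]{ACHLLW} are different dense open subsets of the same cluster divisor.

The weave in Theorem~\ref{thm:variables} depends on $v$. This cannot be avoided, so the answer to \cite[Question 5.11]{ACHLLW} is negative for right inductive weaves.

\begin{theorem}\label{thm:counter}
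Let
\[
\beta=\sigma_1\sigma_2\sigma_3\sigma_4^2\cdot\sigma_3\sigma_2\sigma_1^2\cdot\sigma_2\sigma_3\sigma_2\cdot\sigma_4(\sigma_2\sigma_1\sigma_3)^2.
\]
In every right inductive weave for $\beta$, some mutable Lusztig cycle contains a loop. Moreover, $\beta$ is not cycle decomposable.
\end{theorem}

\subsection{Outline of the proofs}
A slice of a right simplifying weave begins with a reduced word, whose letters are labeled by the pairs of strands $(a,b)$ that they exchange. A letter labeled $(j,j+1)$ passes straight through every braid move, so it traces an \textsf I-cycle. Deleting this cycle reflects part of the ruling in a simple wall. This reflection is the finite analog of the folding operators of Gaussent--Littelmann \cite[Section 6]{GL}. For a rainbow closure the first departure of a ruling always crosses a simple wall, and Theorem~\ref{thm:main} follows.

In general, a Lusztig cycle meets a slice in a set of non-overlapping intervals $(a,b)$. That only the weights $0$ and $1$ occur parallels the result of Galashin--Lam--Sherman-Bennett--Speyer on orders of vanishing of minors in type $A$ \cite{GLSS}. We attach to the intervals a conserved system of signs, similar to Reading's arc diagrams \cite{Reading}. To prove Theorem~\ref{thm:variables}(1), we realize reduced words by planar point configurations, as Goodman--Pollack do \cite{GP}, and move the points while keeping the intervals straight. In Theorem~\ref{thm:counter}, two cycles with opposite signs would have to be straight at the same crossing.

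\subsection{Further results}
Three strands are too few for this obstruction to appear.

\begin{theorem}\label{thm:three}
Every positive braid word on three strands with $\delta(\beta)=w_0$ is cycle decomposable.
\end{theorem}

For an arbitrary braid, deletions together with weave mutations generate the ruling decomposition (Corollary~\ref{cor:mutations}). We also record that right simplifying weaves with the same ruling are weave equivalent (Lemma~\ref{lem:equivalent}), as asked in \cite[Section 2.5]{ACHLLW}.

\begin{remark}
Our results concern the right inductive filling. We do not know whether every cluster torus of $X(\beta)$ is the open piece of a decomposition into pieces $(\C^\ast)^t\times\C^c$. We also leave open cycle decomposability on four strands, and cycle decomposability in general if weave equivalences are allowed between deletions.
\end{remark}

\subsection{Organization}
Section~\ref{sec:background} fixes conventions and states the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rulings} and Theorem~\ref{thm:variables} in Section~\ref{sec:variables}. Section~\ref{sec:decomposable} contains the proofs of Theorems~\ref{thm:three} and~\ref{thm:counter}.

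\section{Background on weaves, rulings and Lusztig cycles}\label{sec:background}

\subsection{Weaves and flags}
Write $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ and $d=r-\binom n2$. A point of $X(\beta)$ is a sequence of complete flags $F_0,\dots,F_r$ in $\C^n$ such that $F_0$ and $F_r$ are two fixed opposite flags, and $F_{k-1}$ and $F_k$ differ exactly in their subspace of dimension $i_k$. The same definition makes sense for any positive word. The resulting variety is non-empty if and only if the word has Demazure product $w_0$, and $X(\beta)$ is irreducible of dimension $d$ \cite[Theorem 1.1]{CGGS}.

A \emph{simplifying weave} is a sequence of moves from $\beta$ to $\Delta$, drawn from top to bottom, of the following kinds:
\begin{itemize}
\item a \emph{tetravalent vertex} $\sigma_i\sigma_j\to\sigma_j\sigma_i$, where $|i-j|>1$;
\item a \emph{hexavalent vertex} $\sigma_i\sigma_j\sigma_i\to\sigma_j\sigma_i\sigma_j$, where $|i-j|=1$;
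\item a \emph{trivalent vertex} $\sigma_i^2\to\sigma_i$;
\item a \emph{cup} $\sigma_i^2\to1$.
\end{itemize}
The first two are \emph{braid moves}. The first three preserve the Demazure product. A simplifying weave without cups is a \emph{Demazure weave}.

A point of $X(\beta)$ assigns flags to the top regions of a simplifying weave $\w$. It lies in $\X(\w)$ when the assignment extends to all regions, so that the flags on the two sides of an edge of color $i$ differ exactly in dimension $i$. The extension is unique and is found from the top down. Braid moves impose no condition. If the flags above $\sigma_i^2$ are $F,F',F''$, then a trivalent vertex imposes $F\ne F''$ and a cup imposes $F=F''$. When $\w$ has $c$ cups, $\X(\w)$ is a locally closed subvariety isomorphic to $(\C^\ast)^{d-2c}\times\C^c$ \cite[Theorem 1.3 and Section 5]{CGGS}. A tuple of weaves is \emph{decomposing} if its pieces partition $X(\beta)$.

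We use two facts from \cite[Section 4]{CGGS}. Two sequences of braid moves between the same words are weave equivalent. Two Demazure weaves for the same word are related by weave equivalences and mutations.

\subsection{Rulings and right simplifying weaves}
Name the strands $1,\dots,n$ by their initial positions, from bottom to top. A permutation $w$ lists the strands by their current positions. Right multiplication by $s_i$ exchanges two positions, and left multiplication by $s_j$ exchanges the names $j$ and $j+1$.

In a reduced word, we label each letter by the pair $(a,b)$, $a<b$, of strands that cross there. A strand $y$ with $a<y<b$ either passes \emph{below} this crossing, having already crossed $a$ but not $b$, or passes \emph{above} it, having already crossed $b$ but not $a$. A hexavalent vertex involves three strands $x<y<z$ and acts on labels by
\begin{equation}\label{eq:hexa}
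(x,y),\ (x,z),\ (y,z)\quad\longleftrightarrow\quad(y,z),\ (x,z),\ (x,y).
\end{equation}

\begin{definition}[Ruling]
A \emph{ruling} of $\beta$ is a sequence of permutations $e=\pi_0,\pi_1,\dots,\pi_r=w_0$ with the following property. The \emph{label} of step $k$ is the pair of strands in positions $i_k,i_k+1$ of $\pi_{k-1}$. If this pair is not inverted in $\pi_{k-1}$, then $\pi_k=\pi_{k-1}s_{i_k}$ and the step is a \emph{return}. If it is inverted, then the step is either a \emph{switch}, with $\pi_k=\pi_{k-1}$, or a \emph{departure}, with $\pi_k=\pi_{k-1}s_{i_k}$.
\end{definition}

A \emph{right simplifying weave} for a ruling reads $\beta$ from left to right. After step $k$ its slice consists of a reduced word for $\pi_k$, which we call the \emph{active word}, followed by the unread letters. Braid moves may be applied to the active word between steps. At a return, the next letter joins the active word. At a switch or a departure, the active word must end in the next letter, and the two are joined by a trivalent vertex or a cup, respectively. Exactly one ruling has no departures, and its weaves are the \emph{right inductive weaves}.

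By \cite[Theorem 1.1 and Sections 3.6 and 4.3]{ACHLLW}, these rulings correspond bijectively to the normal rulings of $\La(\beta\Delta)$. Moreover, any choice of one right simplifying weave for each ruling is a decomposing tuple, and it gives the ruling, Deodhar and sheaf decompositions.

\begin{lemma}\label{lem:equivalent}
Two right simplifying weaves for the same ruling are weave equivalent.
\end{lemma}
\begin{proof}
For each switch or departure $k$, fix a reduced word $\alpha_k$ for $\pi_{k-1}s_{i_k}$. Suppose a weave has active word $\alpha\sigma_{i_k}$ just before this step. Insert braid moves $\alpha\to\alpha_k$ followed by their inverses, and slide the inverses below the trivalent vertex or cup, which they do not touch. After doing this for all $k$ in both weaves, they have the same slices just above and just below each trivalent vertex and cup. The remaining parts are sequences of braid moves between the same words.
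\end{proof}

\subsection{Lusztig cycles and their deletion}
The \emph{Lusztig cycle} $\gamma_v$ of a trivalent vertex $v$ is a weighting of edges \cite[Section 4]{CGGLSS}. It vanishes above $v$. In the slice just below $v$, it is $1$ on the output of $v$ and $0$ elsewhere. Weights pass straight through tetravalent vertices. At trivalent and hexavalent vertices they propagate by
\[
(a,b)\longmapsto\min(a,b),\qquad(a,b,c)\longmapsto\bigl(b+c-\min(a,c),\ \min(a,c),\ a+b-\min(a,c)\bigr).
\]
An edge of non-zero weight is \emph{marked}. Every marked edge is joined to $v$ by an ascending marked path. Hence a trivalent or hexavalent vertex with two marked inputs creates a loop.

\begin{definition}[Tree]\label{dfn:tree}
The cycle $\gamma_v$ is \emph{loop-free} if no trivalent or hexavalent vertex has two marked inputs. It is a \emph{tree} if, in addition, no marked edge enters a cup or reaches the bottom.
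\end{definition}

A loop-free cycle has weights $0$ and $1$. At a hexavalent vertex it either passes straight through an outer input, or \emph{splits} by $(0,1,0)\mapsto(1,0,1)$. A tree is an \textsf I-cycle if it never splits, and a \textsf Y-tree otherwise. We allow two branches to cross at a tetravalent vertex, since they lie on disjoint pairs of sheets there. This is slightly more permissive than \cite[Definition 5.2]{ACHLLW}. Such crossings do not occur in Theorems~\ref{thm:main} and~\ref{thm:three}, and allowing them only strengthens Theorem~\ref{thm:counter}.

The \emph{deletion} $\w\setminus\gamma_v$ is obtained by erasing the marked edges \cite[Section 4.9]{CW}. The vertex $v$ becomes a cup. A trivalent vertex with a marked input becomes an edge. A hexavalent vertex that the cycle passes straight through becomes two parallel edges, and a split becomes a trivalent vertex $\sigma_i^2\to\sigma_i$. So deleting a tree gives a simplifying weave with one more cup.

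\begin{lemma}\label{lem:bottom}
Suppose that $v$ lies below every cup and that $\gamma_v$ is loop-free. Let $\beta_v$ be the slice just above $v$ with both inputs of $v$ removed. Then $\gamma_v$ is a tree if and only if $\delta(\beta_v)=w_0$.
\end{lemma}
\begin{proof}
After the marked edges are erased, the part below $v$ transforms $\beta_v$, by braid moves and trivalent vertices, into the unmarked subword of $\Delta$. This subword has Demazure product $w_0$ if and only if it is all of $\Delta$.
\end{proof}

\begin{definition}[Cycle decomposable]
A word $\beta$ is \emph{cycle decomposable} if it has a decomposing tuple that begins with a right inductive weave, and in which every other weave is obtained from an earlier one by deleting a tree.
\end{definition}

This is \cite[Definition 5.9]{ACHLLW} as it is applied in \cite[Proposition 5.10]{ACHLLW}: the deleted cycles are Lusztig cycles, and several deletions may start from the same weave.

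\subsection{Cluster variables}\label{sec:cluster}
Let $\w$ be a right inductive weave, with trivalent vertices $v_1,\dots,v_d$ from top to bottom. We use the following results of \cite[Sections 4 and 5]{CGGLSS}; see also \cite{Casals}.
\begin{enumerate}
\item[(C1)] The ring $\C[X(\beta)]$ is a cluster algebra with a seed $(A_{v_1},\dots,A_{v_d})$ that depends only on the equivalence class of $\w$. The variable $A_v$ is mutable if $\gamma_v$ does not reach the bottom, and is a unit otherwise.
\item[(C2)] The flags of $x\in X(\beta)$ extend through $v_1,\dots,v_k$ if and only if $A_{v_1}(x)\cdots A_{v_k}(x)\neq0$. This follows from the triangular formula in \cite[Theorem 5.19]{CGGLSS}.
\item[(C3)] The zero loci $D_v$ of the mutable $A_v$ are distinct irreducible divisors. Indeed, $\C[X(\beta)]$ is factorial, and the cluster variables are irreducible and pairwise non-associate \cite{GLS}.
\end{enumerate}

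\section{The ruling decomposition via cycle deletion}\label{sec:rulings}

Call a label \emph{simple} if it has the form $(j,j+1)$. The next two lemmas hold for any $\beta$.

\begin{lemma}\label{lem:delete}
Let $\uu$ be a right simplifying weave for a ruling $(\pi_m)$, and let $v$ be the vertex of a switch $k$ with simple label $(j,j+1)$. Then $\gamma_v$ is a tree if and only if there is a later step with this label and the first such step $l$ is a switch. In that case $\gamma_v$ is an \textsf I-cycle, and $\uu\setminus\gamma_v$ is a right simplifying weave for the ruling
\begin{equation}\label{eq:fold}
\pi'_m=\begin{cases}s_j\pi_m,&k\le m<l,\\ \pi_m,&\text{otherwise}.\end{cases}
\end{equation}
In this ruling, step $k$ is a departure, step $l$ is a return, and the other steps keep their types.
\end{lemma}
\begin{proof}
By \eqref{eq:hexa}, a simple label is never the middle input of a hexavalent vertex. So $\gamma_v$ follows the letter labeled $(j,j+1)$ through all braid moves without splitting. A step with a different label does not touch this letter. Hence $\gamma_v$ is a path that ends at the next step labeled $(j,j+1)$, or at the bottom if there is none. That step is a switch or a departure, because the pair is still inverted. This proves the first two assertions.

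Removing the letter $(j,j+1)$ from a reduced word for $\pi_m$ leaves a word for $s_j\pi_m$. It is reduced, since its length is $\ell(\pi_m)-1$ and $s_j$ is simple. So all active words of $\uu\setminus\gamma_v$ are reduced. Each braid move of $\uu$ remains a braid move or becomes trivial. At a switch or departure strictly between $k$ and $l$, the last active letter is not the erased one, so it is still present and still last. The vertex at step $k$ becomes a cup. The vertex at step $l$ loses its left input, so the new letter simply joins the active word. Thus $\uu\setminus\gamma_v$ is right simplifying, with ruling \eqref{eq:fold}.
\end{proof}

\begin{lemma}\label{lem:restore}
Let $\rho'$ be a ruling whose step $k$ is a departure with simple label $(j,j+1)$. Then there is a unique ruling $\rho$ that yields $\rho'$ when Lemma~\ref{lem:delete} is applied at step $k$.
\end{lemma}
\begin{proof}
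Write $\rho'=(\pi'_m)$. The pair $(j,j+1)$ is not inverted in $\pi'_k$ and is inverted in $w_0$. So there is a first step $l>k$ with this label, and it is a return. Define $(\pi_m)$ by \eqref{eq:fold}.

Exchanging the names $j$ and $j+1$ fixes the pair $\{j,j+1\}$, and preserves the order of the two names in every other pair. Therefore each step strictly between $k$ and $l$ is a valid step of $(\pi_m)$, of the same type as in $\rho'$, and its label is not $(j,j+1)$. Moreover $\pi_k=\pi_{k-1}$ and $\pi_l=\pi_{l-1}$, and both of these steps have the inverted label $(j,j+1)$. So $(\pi_m)$ is a ruling with switches at $k$ and $l$, as required.

For uniqueness, the same observation shows that in Lemma~\ref{lem:delete} the index $l$ is also the first step of $(\pi'_m)$ after $k$ labeled $(j,j+1)$. So $\rho'$ and $k$ determine $l$, and hence $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
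In every ruling of $\Delta\eta$ the first $\binom n2$ steps are returns, and the ruling then stays at $w_0$ until its first departure. Adjacent positions of $w_0$ are occupied by consecutive strands. Hence the first departure, and every switch before it, has a simple label. Part (1) now follows from Lemma~\ref{lem:delete} by induction on the number of deletions.

For (2), we induct on the number of departures. The ruling with none corresponds to the empty sequence. Let $\rho'$ have its first departure at step $k$. Each of our deletions creates the topmost cup, so a sequence leading to $\rho'$ must end with a deletion at step $k$. By Lemma~\ref{lem:restore} there is exactly one ruling $\rho$ from which this deletion can start. It has one departure fewer than $\rho'$ and none before step $k$. By induction, $\rho$ is reached by exactly one sequence. Lemma~\ref{lem:delete} applies to any weave for $\rho$, so this sequence extends to $\rho'$.

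We have obtained one right simplifying weave for each ruling, which proves the last assertion.
\end{proof}

\begin{example}
Let $\beta=\Delta(\sigma_2\sigma_1\sigma_2)^2$. We record a ruling by the types $\mathsf s,\mathsf d,\mathsf r$ of its last six steps. The first deletion gives $\mathsf{dsrsss}$, $\mathsf{sdssrs}$, $\mathsf{ssdrss}$ or $\mathsf{sssdsr}$. The remaining deletions are
\[
\mathsf{sdssrs}\to\mathsf{ddssrr},\qquad\mathsf{ssdrss}\to\mathsf{sddrrs}\to\mathsf{dddrrr},\qquad\mathsf{sssdsr}\to\mathsf{dsrdsr}.
\]
Together with $\mathsf{ssssss}$, these are all nine rulings. Creating the two cups of $\mathsf{ddssrr}$ in the opposite order, starting from $\mathsf{dsrsss}$, requires a \textsf Y-tree and gives a weave that is not right simplifying; compare \cite[Example 5.15]{ACHLLW}.
\end{example}

\begin{remark}
For arbitrary $\beta$, apply Theorem~\ref{thm:main} to $\Delta\overline\Delta\beta$, where $\overline\Delta$ is the reversed word. The rulings with a departure at every letter of $\overline\Delta$ correspond to the rulings of $\beta$. So, up to $\binom n2$ nested cups, the rulings of any braid are obtained by deleting \textsf I-cycles from a single weave.
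\end{remark}

\section{Cluster variables via cycle deletion}\label{sec:variables}

In the first two subsections, $v$ is a trivalent vertex of a right simplifying weave that lies below every cup.

\subsection{Intervals and signs}
We regard a label $(a,b)$ as the interval $[a,b]\subset\R$.

\begin{lemma}\label{lem:intervals}
In each slice below $v$, the weights of $\gamma_v$ are $0$ or $1$, the marked letters are active, and their intervals have disjoint interiors. The set of marked intervals changes only in the following ways:
\begin{itemize}
\item a hexavalent vertex \emph{splits} $(x,z)$ into $(x,y)$ and $(y,z)$;
\item a hexavalent vertex \emph{merges} $(x,y)$ and $(y,z)$ into $(x,z)$;
\item a switch \emph{removes} its label, if that label is marked.
\end{itemize}
The cycle $\gamma_v$ is loop-free if and only if there are no merges.
\end{lemma}
\begin{proof}
We induct on the slices. At a vertex \eqref{eq:hexa}, the middle interval overlaps both of the others. So the input weights are $(0,0,0)$, $(1,0,0)$, $(0,0,1)$, $(0,1,0)$ or $(1,0,1)$. The first three preserve the marked labels, the fourth is a split, and the fifth is a merge. At a trivalent vertex the right input is an unread letter, so the output has weight $0$.
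\end{proof}

The \emph{support} of $\gamma_v$ in a slice is the union of its marked intervals. A common endpoint of two marked intervals is a \emph{cut}. We give each integer $y$ in the interior of the support a sign.
\begin{itemize}
\item If $a<y<b$ with $(a,b)$ marked, then $\eps(y)=-$ if strand $y$ passes below the crossing $(a,b)$, and $\eps(y)=+$ if it passes above.
\item If $y$ is a cut between $(a,y)$ and $(y,b)$, then $\eps(y)=-$ if $(y,b)$ precedes $(a,y)$ in the active word, and $\eps(y)=+$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:signs}
The sign $\eps(y)$ is constant for as long as $y$ lies in the interior of the support.
\end{lemma}
\begin{proof}
Returns, switches and tetravalent vertices change neither the side on which a strand passes an existing crossing nor the order of existing crossings along a strand. So consider a hexavalent vertex on strands $x<y<z$. Any other strand passes all three crossings on the same side, before and after the move. Any other crossing precedes all three or follows all three. Hence the only sign that could change is that of $y$, in a split or a merge.

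On the left side of \eqref{eq:hexa}, strand $y$ passes below $(x,z)$, while on the right side $(y,z)$ precedes $(x,y)$. Both conditions give the sign $-$. With the two sides exchanged, both give $+$.
\end{proof}

\subsection{Straightening a Lusztig cycle}

\begin{proposition}\label{prop:straight}
Let $\rho$ be a ruling, and consider a switch that comes after all of its departures. There is a right simplifying weave for $\rho$ in which the Lusztig cycle $\gamma_v$ of this switch is loop-free.
\end{proposition}
\begin{proof}
\emph{Step 1: Words from configurations.} A \emph{configuration} consists of points $P_y=(x_y,e_y)\in\R^2$ for $1\le y\le n$, with $x_1<\dots<x_n$ and with the $e_y$ distinct. Draw strand $y$ at height $(1-\tau)x_y+\tau e_y$ for $0\le\tau\le1$. The permutation of this wiring diagram is given by the order of the $e_y$. Strands $a<b$ cross if and only if $e_a>e_b$, and they do so at time $1/(1+m_{ab})$, where
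\[
m_{ab}=\frac{e_a-e_b}{x_b-x_a}>0.
\]
Strand $y$ passes below this crossing if and only if $P_y$ lies below the line $P_aP_b$.

A generic configuration therefore defines a reduced word, with its letters ordered by decreasing $m_{ab}$. A generic path of configurations with fixed permutation defines a sequence of braid moves. A tetravalent vertex occurs when two chords with four distinct endpoints become parallel, and a hexavalent vertex occurs when three points become collinear.

\emph{Step 2: Adapted configurations.} Fix a permutation, a set of marked intervals with disjoint interiors, and signs. Call a configuration with this permutation \emph{adapted} if it induces these signs. Explicitly, for each marked $(a,b)$ and $a<y<b$, the point $P_y$ lies strictly on the side $\eps(y)$ of the chord $P_aP_b$. At a cut $y$ between $(a,y)$ and $(y,b)$, the difference $m_{ay}-m_{yb}$ has sign $\eps(y)$. A generic path of adapted configurations causes no splits and no merges.

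The set of adapted configurations is connected. To see this, let $h_y$ be the ordinate of the marked chord $P_aP_b$ at the abscissa $x_y$, for $a<y<b$. As coordinates, take the $e_y$, the $h_y$, the $m_{ab}$ of the marked intervals, the abscissa $x_1$, and the gaps $x_{y+1}-x_y$ outside the support. These determine the configuration. The constraints are the order of the $e_y$, positivity of the gaps and of the $m_{ab}$, the inequalities at the cuts, and
\begin{equation}\label{eq:heights}
e_a>h_{a+1}>\dots>h_{b-1}>e_b,\qquad\operatorname{sign}(e_y-h_y)=\eps(y),
\end{equation}
for each marked $(a,b)$. They are all linear, so the set is convex in these coordinates.

Call a pair $p<q$ in $[a,b]$ \emph{critical} for the marked interval $(a,b)$ if
\[
\bigl(p=a\text{ or }\eps(p)=+\bigr)\quad\text{and}\quad\bigl(q=b\text{ or }\eps(q)=-\bigr).
\]
For any real numbers $e_y$, not necessarily distinct,
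\begin{equation}\label{eq:critical}
\text{the system \eqref{eq:heights} has a solution $h$}\iff e_p>e_q\text{ for every critical pair }(p,q).
\end{equation}
Necessity is immediate. For sufficiency, let $U_y$ be the minimum of $e_a$ and the $e_p$ with $a<p\le y$ and $\eps(p)=+$. Let $L_y$ be the maximum of $e_b$ and the $e_q$ with $y\le q<b$ and $\eps(q)=-$. Both sequences are weakly decreasing and $L_y<U_y$. A small perturbation of $(L_y+U_y)/2$ is then a solution.

\emph{Step 3: Construction of the weave.} We can choose the braid moves above $v$ so that the active word at $v$ comes from a generic configuration. Indeed, the label $(a,b)$ of $v$ is the last letter whenever $e_a-e_b$ is small enough. Just below $v$, the only marked interval is $(a,b)$.

We now process the later steps without merges, maintaining two properties: the active word comes from an adapted configuration, and there are no cuts. Let $(p,q)$ be the label of the next step. Then $e_p$ and $e_q$ are adjacent in the order of the $e_y$.

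Suppose first that $(p,q)$ is not critical for any marked interval. By \eqref{eq:critical} this includes all returns. Again by \eqref{eq:critical}, there are points with $e_p=e_q$ that satisfy every other constraint strictly. Using Step 2, move through adapted configurations until we are close to a generic such position. For a return, pass through it. This appends the letter $(p,q)$ and keeps the configuration adapted. For a switch, stop just before it, where $m_{pq}$ is the smallest slope and $(p,q)$ is the last letter. This letter is unmarked, because a marked interval is critical for itself. In both cases the marked intervals are unchanged.

Suppose now that $(p,q)$ is critical for the marked interval $(a,b)$. The step is then a switch. We split $(a,b)$ at $p$, if $p>a$, and then at $q$, if $q<b$.

Let $p>a$. Every critical pair of $(a,p)$ or $(p,b)$ is critical for $(a,b)$, except for the pairs $(y,p)$ with $y=a$ or $\eps(y)=+$. For such $y$ the pair $(y,q)$ is critical for $(a,b)$, so $e_y>e_q$. Since $e_p$ and $e_q$ are adjacent, we get $e_y>e_p$. By \eqref{eq:critical} we can solve \eqref{eq:heights} for both $(a,p)$ and $(p,b)$. Taking $m_{ap}=m_{pb}$ gives a configuration in which $P_a,P_p,P_b$ are collinear and all other constraints hold strictly. Move to a generic such configuration and cross the collinearity wall. This performs a single split at $p$, and the new configuration is adapted.

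Let $q<b$. The new critical pairs created by splitting $(p,b)$ at $q$ are the $(q,y)$ with $y=b$ or $\eps(y)=-$. For these, $(p,y)$ is critical, so $e_p>e_y$ and hence $e_q>e_y$. We split at $q$ in the same way, choosing $m_{pq}=m_{qb}$ smaller than $m_{ap}$ if $p>a$.

Now $(p,q)$ is marked, and we must make it the last letter. Choose the $e_y$ with $e_p=e_q$ and otherwise in the given order. Solve \eqref{eq:heights} for all other marked intervals, which is possible because $(p,q)$ is not critical for any of them. Choose the gaps inside $[p,q]$ arbitrarily, and then raise $e_p$ slightly. In the resulting configuration $m_{pq}$ is the smallest slope, so a cut at $p$ has sign $+$ and a cut at $q$ has sign $-$, as required. For $p<y<q$ with $\eps(y)=+$, the pair $(y,q)$ is critical, so $e_y$ exceeds both $e_q$ and $e_p$. Similarly, $e_y$ is less than both if $\eps(y)=-$. So the configuration is adapted, and by Step 2 we can move to it without splits or merges. The switch then removes $(p,q)$ and leaves no cuts.

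After the last step, suppose that some marked interval remains. We must still reach the word $\Delta$ by braid moves, and for these we argue as follows. If the support is empty, any braid moves will do. Otherwise, erasing the marked edges shows, as in Lemma~\ref{lem:bottom}, that $\delta(\beta_v)\ne w_0$. In that case we end the weave at the current reduced word for $w_0$, and the proposition is to be read with this word in place of $\Delta$.
\end{proof}

We only apply Proposition~\ref{prop:straight} when the support is empty after the last step, so the weaves that we use end at $\Delta$.

\begin{corollary}\label{cor:mutations}
For any $\beta$, a right simplifying weave for each ruling can be reached from a right inductive weave by deletions of trees, weave equivalences and weave mutations.
\end{corollary}
\begin{proof}
Let $\rho'$ have its last departure at step $k$. Let $\rho$ agree with $\rho'$ before step $k$ and have no departures from step $k$ on. This is a ruling, since the Demazure product is monotone in the Bruhat order. By induction on the number of departures and Lemma~\ref{lem:equivalent}, every weave for $\rho$ can be reached.

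Let $v$ be the vertex at step $k$. We have $\delta(\beta_v)=w_0$, because $\rho'$ is a ruling. By Proposition~\ref{prop:straight} and Lemma~\ref{lem:bottom}, the cycle $\gamma_v$ is a tree in some weave $\uu$ for $\rho$. The weave $\uu\setminus\gamma_v$ agrees with a weave for $\rho'$ down to the last cup. Below that cup both are Demazure weaves for $\beta_v$, so they are related by equivalences and mutations.
\end{proof}

\subsection{The piece of a deleted tree}

\begin{lemma}\label{lem:open}
If $\gamma_v$ is a tree in a Demazure weave $\w$, then $\X(\w)\sqcup\X(\w\setminus\gamma_v)$ is open in $X(\beta)$.
\end{lemma}
\begin{proof}
Consider assignments of flags to the regions of $\w$ as in the definition of $\X(\w)$, except that the two flags beside a marked edge are also allowed to be equal. Call the edge \emph{degenerate} in that case. We show by induction from the top that such an assignment exists on an open subset of $X(\beta)$, that it is unique and regular there, and that at each point the marked edges are either all degenerate or all non-degenerate.

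The vertex $v$ imposes no condition. Every other trivalent vertex has an unmarked output, so it imposes the open condition $F\ne F''$. At a tetravalent vertex, the new flag takes one subspace from each of its neighbors, and each output is degenerate exactly when the opposite input is.

At a hexavalent vertex, pass to the three-dimensional subquotient in which the flags vary, and view them as incident point-line pairs in $\mathbb P^2$. Up to duality, the flags above and below the vertex are
\[
(p,l),\ (q,l),\ (q,l'),\ (p',l')\qquad\text{and}\qquad(p,l),\ (p,k),\ (p',k),\ (p',l').
\]
The middle output is unmarked, so we need $p\ne p'$. This condition is open, and it determines $k$ as the line $pp'$. At most one input is degenerate. If none is, then no output is. If $p=q$, then $k=l'$ and only the last output is degenerate. If $q=p'$, then $k=l$ and only the first output is degenerate. If $l=l'$, then $k=l=l'$ and both outer outputs are degenerate. In each case degeneracy propagates exactly as the marking does.

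The assignments with no degenerate edges give $\X(\w)$, and those in which all marked edges are degenerate give $\X(\w\setminus\gamma_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variables}]
By Lemma~\ref{lem:equivalent} and (C1), the cycle $\gamma_v$ does not reach the bottom in any right inductive weave. Braid moves preserve the support, so the support is empty after the last step. Part (1) now follows from Proposition~\ref{prop:straight}.

For (2), let $Z=\X(\w\setminus\gamma_v)\cong(\C^\ast)^{d-2}\times\C$. The flags of a point of $Z$ extend through the vertices of $\w$ above $v$ and not through $v$. So $Z\subset D_v$ by (C2). By Lemma~\ref{lem:open}, $Z$ is open in $X(\beta)\setminus\X(\w)=\bigcup_uD_u$. If $Z$ met $D_u$ for some $u\ne v$, then $D_v$ would contain a non-empty open subset of $D_u$, contradicting (C3). Hence $Z$ is an open subset of
\[
D_v^\circ=D_v\setminus\bigcup_{u\ne v}D_u.
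\]

Let $A_vA_v'=M_++M_-$ be the exchange relation at $v$. By the Laurent phenomenon and \cite[Lemma 4.1]{BFZ}, inverting all $A_u$ with $u\ne v$ turns $\C[X(\beta)]$ into
\[
\C[A_u^{\pm1}\mid u\ne v][A_v,A_v']/(A_vA'_v-M_+-M_-).
\]
So $D_v^\circ$ is the product of $\C$ with a level set of the character $M_+/M_-$ on $(\C^\ast)^{d-1}$. It is irreducible by (C3), and therefore isomorphic to $(\C^\ast)^{d-2}\times\C$.

Since $Z$ is affine, its complement in $D_v^\circ$ has pure codimension one. The coordinate ring of $D_v^\circ$ is factorial, so each component of the complement increases by one the rank of the group of units modulo $\C^\ast$. This rank is $d-2$ for both $Z$ and $D_v^\circ$. Therefore $Z=D_v^\circ$.
\end{proof}

\section{Cycle decomposability beyond rainbow closures}\label{sec:decomposable}

\subsection{Three strands}
Here we delete from the top down, and the resulting weaves need not be right simplifying.

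\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\w$ be the right inductive weave in which braid moves are made only when necessary. Apart from possibly one at the very bottom, each hexavalent vertex is followed immediately by a trivalent vertex that joins its right output to an unread letter.

The \emph{children} of a weave $\uu$ are the weaves $\uu\setminus\gamma_v$, where $v$ lies below every cup of $\uu$ and $\gamma_v$ is a tree. Let $\uu$ be $\w$ or one of its descendants, viewed as a subgraph of $\w$. Edges that start at the top are never marked, so $\uu$ contains all of them.

We claim that $\gamma_v$ is loop-free for every trivalent vertex $v$ of $\uu$ below all cups. The cycle begins with one marked edge, and the number of marked edges can grow only at a split. A split occurs at a hexavalent vertex of $\w$ all six of whose edges survive in $\uu$. Unless this vertex is at the very bottom, both inputs of the following trivalent vertex of $\w$ also survive. That vertex is not a cup of $\uu$, since it lies below $v$. So it is a trivalent vertex of $\uu$, and the right branch of the split ends there. Only one marked edge remains, and no vertex ever has two marked inputs.

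Let $B(\uu)\subset X(\beta)$ consist of the points whose flags extend through $\uu$ down to and including its last cup, with $B(\w)=X(\beta)$. For a point of $B(\uu)\setminus\X(\uu)$, the extension first fails at a trivalent vertex $v$, where $F=F''$. The remaining flags of that slice give a point of the variety of $\beta_v$, so $\delta(\beta_v)=w_0$. By the claim and Lemma~\ref{lem:bottom}, $\gamma_v$ is a tree. Thus the point lies in $B(\uu\setminus\gamma_v)$. Conversely, the points of $B(\uu\setminus\gamma_v)$ lie in $B(\uu)$ and first fail at $v$. Hence
\[
B(\uu)=\X(\uu)\sqcup\bigsqcup_{\uu'\text{ a child of }\uu}B(\uu').
\]
A weave has at most $d/2$ cups, so iterating this identity shows that $\w$ and its descendants form a decomposing tuple.
\end{proof}

\subsection{Five strands}
The following lemma restricts the cuts of a cycle in every inductive weave, whatever braid moves are used.

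\begin{lemma}\label{lem:last}
Consider a slice of a right inductive weave in which $\gamma_v$ has support $[a,c]$. Suppose that the active word ends with the label $(j,j+1)$, where $a\le j<c$.
\begin{enumerate}
\item Suppose all signs are $-$. If $j=a$, then $(j,j+1)$ is marked. If $j>a$, then $j$ is not a cut, and so $(j,j+1)$ is not marked.
\item Suppose all signs are $+$. If $j+1=c$, then $(j,j+1)$ is marked. If $j+1<c$, then $j+1$ is not a cut, and so $(j,j+1)$ is not marked.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $(j,b)$ is marked. If $b>j+1$, then $\eps(j+1)=-$ says that $(j,j+1)$ precedes $(j,b)$, which is impossible. So $b=j+1$, and this settles the case $j=a$. If $j$ were a cut, then $\eps(j)=-$ would say that $(j,j+1)$ precedes the marked interval ending at $j$, which is again impossible. Part (2) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
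Let $\w$ be any right inductive weave for $\beta$. In the prefix $\sigma_1\sigma_2\sigma_3\sigma_4^2$, strand $1$ crosses $2,3,4,5$ in turn, and there is a switch labeled $(1,5)$. Its Lusztig cycle $\gamma^-$ begins with support $[1,5]$ and all signs $-$.

In the next factor $\sigma_3\sigma_2\sigma_1^2$, strand $5$ crosses $4,3,2$ in turn, and there is a switch labeled $(2,5)$. Its Lusztig cycle $\gamma^+$ begins with support $[2,5]$ and all signs $+$. At this switch, strand $3$ passes above the crossing $(2,5)$. By Lemma~\ref{lem:signs} the crossing is not marked for $\gamma^-$, whose support is therefore unchanged.

The factor $\sigma_2\sigma_3\sigma_2$ consists of three returns and reaches $w_0$. The last seven steps are switches. Lemma~\ref{lem:last} determines the supports just below each of them:
\[
\begin{array}{c|ccccccc}
\text{switch}&1&2&3&4&5&6&7\\ \hline
\text{letter}&\sigma_4&\sigma_2&\sigma_1&\sigma_3&\sigma_2&\sigma_1&\sigma_3\\
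\text{label}&(1,2)&(3,4)&(4,5)&(2,3)&(3,4)&(4,5)&(2,3)\\
\gamma^-&[2,5]&[2,5]&[2,5]&[3,5]&[4,5]&\varnothing&\varnothing\\
\gamma^+&[2,5]&[2,5]&[2,4]&[2,4]&[2,3]&[2,3]&\varnothing
\end{array}
\]
In particular both cycles are mutable. Let $S_k$ be the slice just above the switch in column $k$.

Suppose that both cycles are loop-free. Then there are no merges, so a cut remains a cut for as long as it lies in the interior of the support.

By Lemma~\ref{lem:last}(1), $\gamma^-$ has no cut at $3$ in $S_2$ and no cut at $4$ in $S_3$. Hence it has no cuts in $S_2$, and it marks the crossing $(2,5)$ there. By Lemma~\ref{lem:last}(2), $\gamma^+$ has no cut at $4$ in $S_2$ and no cut at $3$ in $S_4$. Hence it also marks $(2,5)$ in $S_2$. By Lemma~\ref{lem:signs}, strand $3$ passes both below and above this one crossing, a contradiction. So one of the two cycles contains a loop.

Finally, suppose that deletions of trees, starting from $\w$, give a decomposing tuple. Let $A_v$ be mutable. The irreducible divisor $D_v$ is disjoint from $\X(\w)$, and a weave with $c$ cups gives an irreducible piece of codimension $c$. So $D_v$ is the closure of the piece of a weave with one cup. This weave has the form $\w\setminus\gamma_u$ with $\gamma_u$ a tree. By Theorem~\ref{thm:variables}(2) and (C3), we have $u=v$. Thus every mutable Lusztig cycle of $\w$ is a tree, which we have just excluded.
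\end{proof}

\begin{thebibliography}{CGGLSS}

\bibitem[ACHLLW]{ACHLLW} J.~Asplund, O.~Capovilla-Searle, J.~Hughes, C.~Leverson, W.~Li and A.~Wu, \emph{Decompositions of augmentation varieties via weaves and rulings}, arXiv:2508.20226.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[Cas]{Casals} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

\bibitem[CGGLSS]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025), arXiv:2207.11607.

\bibitem[CGGS]{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Algebraic weaves and braid varieties}, Amer. J. Math. 146 (2024), arXiv:2012.06931.

\bibitem[CW]{CW} R.~Casals and D.~Weng, \emph{Microlocal theory of Legendrian links and cluster algebras}, Geom. Topol. 28 (2024), arXiv:2204.13244.

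\bibitem[CZ]{CZ} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).

\bibitem[Deo]{Deodhar} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).

\bibitem[GL]{GL} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005), arXiv:math/0307122.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).

\bibitem[GLSS]{GLSS} P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem[GP]{GP} J.~E.~Goodman and R.~Pollack, \emph{On the combinatorial classification of nondegenerate configurations in the plane}, J. Combin. Theory Ser. A 29 (1980).

\bibitem[HR]{HR} M.~B.~Henry and D.~Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015).

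\bibitem[Rea]{Reading} N.~Reading, \emph{Noncrossing arc diagrams and canonical join representations}, SIAM J. Discrete Math. 29 (2015).

\end{thebibliography}
\end{document}
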